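\documentclass[11pt,a4paper]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\def\gagg{g_{a\gamma\gamma}}
\def\GeV{\,\mathrm{GeV}}
\def\keV{\,\mathrm{keV}}
\def\eV{\,\mathrm{eV}}
\def\bs{\boldsymbol}

\title{Solar axions from nuclear transitions and proton Compton scattering}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
Solar X-ray searches for the 14.4~keV $^{57}$Fe and 9.4~keV $^{83}$Kr axion lines
bound two combinations of the axion-nucleon couplings, each multiplied by $\gagg$.
We show that the Sun also emits a keV continuum through $\gamma+p\to p+a$, which
these searches have omitted. Its ratio to Primakoff emission is nearly uniform over
the core, so the published NuSTAR Primakoff limit implies
$|g_{ap}\times\gagg|<4.7\times10^{-18}\GeV^{-1}$ at 95\% C.L.\ for
$m_a\lesssim4\times10^{-7}\eV$. This closes the blind direction of the iron line.
Together with the NuSTAR iron limit, it gives
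$|g^{\rm eff}_{aN,\,\rm Kr}\times\gagg|<9.0\times10^{-19}\GeV^{-1}$.
Both bounds hold for any ratio of the proton and neutron couplings, and both are
about three orders of magnitude stronger than the previous solar bounds of this kind.
We also improve the direct limit from the krypton line by a factor of 34.
The NuSTAR limit on the iron combination itself is not improved.
}

\begin{document}
\maketitle

\section{Introduction}

The Peccei-Quinn solution of the strong CP problem predicts a light pseudoscalar,
the axion~\cite{PQ,WW}. Similar particles, whose masses and couplings are unrelated,
occur in many extensions of the Standard Model~\cite{Landscape}. We call all of them
axions.

The Sun produces keV axions through their couplings to photons~\cite{Raffelt86} and
electrons~\cite{Redondo}. They can be turned into X-rays in a laboratory magnet, as in
CAST~\cite{CAST24}, or in the magnetic field of the solar atmosphere~\cite{Carlson}.
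With the second method, Ruz \textit{et al.}~\cite{Ruz} obtained from NuSTAR data the
95\% C.L.\ limit
\begin{equation}
 |\gagg|<g_{95}=7.3\times10^{-12}\GeV^{-1},\qquad m_a\lesssim4\times10^{-7}\eV .
 \label{eq:Ruz}
\end{equation}

A coupling to nucleons adds lines from the M1 decay of thermally excited
nuclei~\cite{Haxton,Moriyama,DiLuzio}. The brightest come from $^{57}$Fe at 14.4~keV
and $^{83}$Kr at 9.4~keV. CAST has searched for the iron line~\cite{CAST09}, and its
conversion near the Sun was considered in Ref.~\cite{Laming}. Each line measures an
effective coupling $g^{\rm eff}_{aN}$, and we write $G_{\rm Fe}$ and $G_{\rm Kr}$ for
the two products $|g^{\rm eff}_{aN}\times\gagg|$. Kumar and Nath~\cite{KN} searched for
both lines with the Chandrayaan-2 Solar X-ray Monitor (XSM). Their baseline limits for
$m_a\lesssim10^{-6}\eV$ are $G_{\rm Fe}<5.0\times10^{-17}\GeV^{-1}$ and
$G_{\rm Kr}<8.5\times10^{-16}\GeV^{-1}$. Shortly afterwards,
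Zanzarella \textit{et al.}~\cite{Zanzarella} used NuSTAR to reach, at 95\% C.L.,
\begin{equation}
 G_{\rm Fe}<2.3\times10^{-19}\GeV^{-1},\qquad m_a\lesssim10^{-6}\eV .
 \label{eq:Zan}
\end{equation}
To our knowledge, the krypton limit has not been improved. Nuclear lines have also been
sought from Betelgeuse~\cite{Candon,Revel} and from nearby galaxies~\cite{Ning}, where
efficient conversion requires much smaller masses.

A single line only confines the proton and neutron couplings to an infinite strip.
The iron line vanishes for $g_{an}\simeq-0.13\,g_{ap}$, which is the pattern of the
DFSZ model at $\tan\beta\simeq1$ (see Eq.~(II.11) of Ref.~\cite{DiLuzio}). Along this
direction the solar X-ray constraint is set by the krypton limit, which is more than
three orders of magnitude weaker than Eq.~\eqref{eq:Zan}.

In this work we remove most of this gap by including Compton-like scattering on the
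free protons of the solar plasma. The corresponding process on electrons is
standard~\cite{Raffelt86,Redondo}, and axion photoproduction on nucleons has been
studied at supernova and hadronic energies~\cite{Chakraborty,Cao}.
Ref.~\cite{Zanzarella} notes that the electron processes have nucleonic counterparts,
but keeps only the iron line. We have not found a calculation of the solar flux from
this process or a limit based on it. We analyse no new data: all numbers below follow
from the displayed formulae and published inputs.

Sec.~\ref{sec:prod} derives the production rate, and Sec.~\ref{sec:conv} gives the
X-ray signal. Sec.~\ref{sec:data} compares it with the Primakoff signal in the NuSTAR
observation. The limits are derived in Sec.~\ref{sec:limits} and discussed in
Sec.~\ref{sec:results}.

\section{Solar Axions from Nucleon Couplings}
\label{sec:prod}

We use the interactions
\begin{equation}
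 \mathcal L\supset-\frac14\gagg\,aF_{\mu\nu}\widetilde F^{\mu\nu}
 +\sum_{N=p,n}\frac{g_{aN}}{2m_N}\,\partial_\mu a\,\bar N\gamma^\mu\gamma_5N ,
 \label{eq:L}
\end{equation}
with $g_{ap}=g_{0aN}+g_{3aN}$ and $g_{an}=g_{0aN}-g_{3aN}$. Up to overall signs, the
effective couplings of the iron~\cite{Zanzarella} and krypton~\cite{KN} lines are
\begin{equation}
 g^{\rm eff}_{aN,\,\rm Fe}=0.15\,g_{ap}+1.15\,g_{an},\qquad
 g^{\rm eff}_{aN,\,\rm Kr}=g_{an}.
 \label{eq:geff}
\end{equation}
The line fluxes at Earth are $\Phi_0\,(g^{\rm eff}_{aN})^2$, where~\cite{DiLuzio,KN}
\begin{equation}
 \Phi_0^{\rm Fe}=5.06\times10^{23}\,\mathrm{cm^{-2}s^{-1}},\qquad
 \Phi_0^{\rm Kr}=4.92\times10^{20}\,\mathrm{cm^{-2}s^{-1}}.
 \label{eq:lineflux}
\end{equation}
We also define $G_p=|g_{ap}\times\gagg|$.

\paragraph{Compton scattering on protons.}
Solar protons are nonrelativistic. For a proton with position $\bs x$, velocity $\bs v$
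and spin $\bs\sigma/2$, Eq.~\eqref{eq:L} reduces to
\begin{equation}
 L_{\rm int}=\frac{g_{ap}}{2m_p}
 \left(\bs\sigma\cdot\nabla a+\dot a\,\bs\sigma\cdot\bs v\right).
 \label{eq:LNR}
\end{equation}
The tree amplitude for $\gamma+p\to p+a$ is the linear response of this operator to
the photon field. Take a photon of energy $E$, direction $\hat{\bs q}$ and polarization
$\bs\epsilon$, and put $\bs b=\hat{\bs q}\times\bs\epsilon$. For unit vector potential,
its fields at the proton are $\bs{\mathcal E}=E\bs\epsilon\,e^{-iEt}$ and
$\bs{\mathcal B}=E\bs b\,e^{-iEt}$. The Heisenberg equations are
$m_p\dot{\bs v}=e\bs{\mathcal E}$ and
$\dot{\bs\sigma}=(\mu_pe/m_p)\,\bs\sigma\times\bs{\mathcal B}$, with $\mu_p=2.793$.
Their solutions oscillate as $e^{-iEt}$ with amplitudes
\begin{equation}
 \delta\bs v=\frac{ie}{m_p}\bs\epsilon,\qquad
 \delta\bs x=-\frac{e}{m_pE}\bs\epsilon,\qquad
 \delta\bs\sigma=\frac{i\mu_pe}{m_p}\,\bs\sigma\times\bs b .
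\end{equation}
Inserting the outgoing axion wave $e^{iE(t-\bs n\cdot\bs x)}$ into
Eq.~\eqref{eq:LNR} and expanding to first order gives
\begin{align}
 \mathcal M&=\frac{iEg_{ap}}{2m_p}\left[\bs\sigma\cdot\delta\bs v
 -\bs n\cdot\delta\bs\sigma+iE(\bs\sigma\cdot\bs n)(\bs n\cdot\delta\bs x)\right]
 =-\frac{e\,g_{ap}E}{2m_p^2}\;\bs\sigma\cdot\bs V,\nonumber\\
 \bs V&=\bs\epsilon-\bs n(\bs n\cdot\bs\epsilon)+\mu_p\,\bs n\times\bs b .
 \label{eq:amp}
\end{align}
The spin average of $(\bs\sigma\cdot\bs V)^2$ is $\bs V^2$. With
$\cos\theta=\bs n\cdot\hat{\bs q}$ we have
$\bs\epsilon\cdot(\bs n\times\bs b)=-\cos\theta$, so the polarization average is
\begin{equation}
 \overline{\bs V^2}=\tfrac12(1+\mu_p^2)(1+\cos^2\theta)-2\mu_p\cos\theta .
 \label{eq:V2}
\end{equation}
Integrating $d\sigma/d\Omega=\overline{|\mathcal M|^2}/16\pi^2$, with $e^2=4\pi\alpha$,
we obtain
\begin{equation}
 \sigma_p(E)=\frac{\alpha\,g_{ap}^2\,(1+\mu_p^2)\,E^2}{6\,m_p^4}.
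 \label{eq:sigma}
\end{equation}
Recoil and thermal motion give relative corrections of order $E/m_p$ and $T/m_p$.
The amplitude is linear in the spin. In an unpolarized plasma it therefore adds
incoherently between protons and does not interfere with Primakoff scattering on the
charge.

As a check, set $\mu_p=1$. Then Eq.~\eqref{eq:V2} becomes $(1-\cos\theta)^2$ and
Eq.~\eqref{eq:sigma} becomes $\alpha g^2E^2/3m^4$, the known result for
electrons~\cite{Raffelt86}. The magnetic moment of the proton raises the cross section
by $(1+\mu_p^2)/2=4.40$.

The size of the flux follows by multiplying the electron Compton spectrum of
Ref.~\cite{Barth}, $1.33\times10^{33}g_{ae}^2E^{2.987}e^{-0.776E}$, by
$4.40\,(m_e/m_p)^4\,n_p/n_e$. With $E$ in keV,
\begin{equation}
 \frac{d\Phi_p}{dE}\simeq5.1\times10^{20}\,g_{ap}^2
 \left\langle\frac{n_p}{n_e}\right\rangle E^{2.987}e^{-0.776E}\;
 \mathrm{cm^{-2}s^{-1}keV^{-1}} .
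 \label{eq:pflux}
\end{equation}
Here $n_p/n_e=2X/(1+X)$ lies between 0.52 and 0.85, where $X$ is the hydrogen mass
fraction. The total flux is about $6\times10^{21}g_{ap}^2\,\mathrm{cm^{-2}s^{-1}}$.
For equal couplings this is twelve times the krypton flux, and it involves no nuclear
matrix element.

\paragraph{Comparison with Primakoff emission.}
Our limits use a local comparison rather than Eq.~\eqref{eq:pflux}. A thermal photon
undergoes Primakoff conversion at the rate~\cite{Raffelt86}
\begin{equation}
 \Gamma_P=\frac{\alpha\gagg^2}{8}\,\hat n\,f\!\left(\frac{4E^2}{\kappa^2}\right),\qquad
 f(x)=\Big(1+\frac1x\Big)\ln(1+x)-1=\int_0^1\ln(1+xt)\,dt ,
\end{equation}
where $\hat n=n_e+\sum_jZ_j^2n_j$ and $\kappa^2=4\pi\alpha\hat n/T$. The same photon
converts on protons at the rate $n_p\sigma_p$. The photon distribution cancels in the
ratio of the two emissivities, which is
\begin{equation}
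 \frac{n_p\sigma_p}{\Gamma_P}=\frac{g_{ap}^2}{\gagg^2}\,C\,D(E,r),\qquad
 C=\frac{4(1+\mu_p^2)}{3m_p^4}=15.1\GeV^{-4},\qquad
 D=\frac{n_p}{\hat n}\,\frac{E^2}{f}.
 \label{eq:ratio}
\end{equation}
Since $f$ is concave and $f(0)=0$, the function $x/f(x)$ is increasing. Thus $D$
increases with $E$ at every radius $r$.

For the solar mixture, with metals at 2\% by mass,
$\hat n\simeq(1.58+X/2)\rho/m_u$ and $n_p\simeq X\rho/m_u$. Hence
$\kappa^2=0.424\,(1.58+X/2)\,\rho/T$ in the units of Table~\ref{tab:sun}, which lists
$D$ at 4~keV. The outward rise of $X$ offsets the fall of $\kappa$, and $D$ varies by
only $\pm10\%$ inside $0.2R_\odot$. From now on $r$ is in units of $R_\odot$.

\begin{table}[t]
\centering
\begin{tabular}{|c|ccc|cccc|}
\hline
$r$ & $T$ [keV] & $\rho$ [g\,cm$^{-3}$] & $X$ & $\kappa^2$ [keV$^2$] & $f$ &
$D$ [keV$^2$] & $10^3u$\\ \hline
0    & 1.35  & 150 & 0.35 & 82.7 & 0.314 & 10.2 & 0\\
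0.05 & 1.28  & 130 & 0.41 & 76.9 & 0.333 & 11.0 & 8.9\\
0.10 & 1.13  & 87  & 0.53 & 60.3 & 0.405 & 11.3 & 19.4\\
0.15 & 0.96  & 56  & 0.63 & 46.9 & 0.491 & 10.8 & 18.5\\
0.20 & 0.81  & 35  & 0.68 & 35.2 & 0.606 & 9.4  & 11.8\\
0.25 & 0.68  & 21  & 0.70 & 25.3 & 0.760 & 7.6  & 5.4\\
0.30 & 0.585 & 12  & 0.70 & 16.8 & 0.983 & 5.9  & 2.2\\ \hline
\end{tabular}
\caption{\footnotesize Rounded profiles representative of standard solar
models~\cite{BS05,B16}, and derived quantities at $E=4\keV$. The last column,
$u=r^2\rho\,(1.58+X/2)f/(e^{E/T}-1)$, is proportional to the Primakoff emission per
unit radius.}
\label{tab:sun}
\end{table}

\section{X-ray Signal from Conversion in the Solar Atmosphere}
\label{sec:conv}

An axion leaving the Sun becomes a photon with probability~\cite{RS,Ruz}
\begin{equation}
 P_{a\gamma}=\frac{\gagg^2}{4}\left|\int_0^hd\ell\,B_T(\ell)\,
 e^{\,i\int_0^\ell q\,d\ell'-\frac12\int_\ell^h\Gamma\,d\ell'}\right|^2
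 \equiv\gagg^2\,p(E,m_a),
\end{equation}
where $B_T$ is the transverse field, $q=(\omega_p^2-m_a^2)/2E$, and $\Gamma$ is the
photon absorption coefficient. Refs.~\cite{KN,Zanzarella} both adopt the atmosphere of
Ref.~\cite{Ruz}. We do not need to evaluate $p$, because it is the same for all
production channels at a given energy.

Let $\gagg^2\,j(E,r)\,dr\,dE$ be the Primakoff flux at Earth from the shell at $r$.
Let $k(r)$ be the net fraction of this flux that is counted after background
subtraction. Finally, let $H_i(E)\geq0$ be the product of $p$, the exposure, the
effective area and the energy response of detector bin $i$. The net Primakoff counts
are then $\gagg^4\nu_i$, and by Eq.~\eqref{eq:ratio} the net proton Compton counts are
$G_p^2\,\nu_i^{p}$, with
\begin{equation}
 \nu_i=\int dE\,H_i\int dr\,k\,j,\qquad
 \nu_i^{p}=C\int dE\,H_i\int dr\,k\,j\,D .
 \label{eq:templates}
\end{equation}

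\section{NuSTAR Observation of the Quiet Sun: Data set and background}
\label{sec:data}

NuSTAR observed the centre of the solar disk for about 24~ks on 21 February 2020.
The published analyses~\cite{Ruz,Zanzarella} count photons within a projected radius of
0.1. They estimate the background from the annulus 0.15--0.30, and allow for the signal
contained in it. Eq.~\eqref{eq:Ruz} uses the band 4--11~keV, and Eq.~\eqref{eq:Zan}
extends it to 15~keV.

The fraction of a shell that projects inside radius $y$ is $F_y(r)=1$ for $r\leq y$,
and $F_y(r)=1-\sqrt{1-y^2/r^2}$ otherwise. The full annulus has 6.75 times the area of
the source region, so
\begin{equation}
 k(r)=F_{0.1}(r)-\frac{\xi}{6.75}\left[F_{0.3}(r)-F_{0.15}(r)\right].
\end{equation}
Here $\xi\simeq1$ is the ratio of the effective areas in the two regions. We allow any
value $0\leq\xi\leq1.3$, which may depend on energy. Masking a sector of the annulus
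does not change $k$.

We now show that in every bin
\begin{equation}
 \nu_i^{p}\geq R_*\,\nu_i,\qquad R_*=C\,D_*=1.3\times10^{-10}\GeV^{-2},\qquad
 D_*=8.6\keV^2 .
 \label{eq:dom}
\end{equation}
By Eq.~\eqref{eq:templates}, it suffices to check that $\int k\,j\,(D-D_*)\,dr\geq0$
for $4\keV\leq E\leq11\keV$. Since $k$ can be negative for the outer shells, we split
the integral into three parts. Values of $D$ are in keV$^2$.
\begin{itemize}
\item {\bf $r\leq0.1$:} Here $k=1$ and $D>10.1$. This part contributes at least
$1.5\,J_{\rm in}$, where $J_{\rm in}=\int_0^{0.1}j\,dr$.

\item {\bf $0.1<r\leq0.2$:} Here $k\geq0.134-1.3\times0.662/6.75>0$ and $D>D_*$.
This part is positive.

\item {\bf $r>0.2$:} Here $-0.11\leq k\leq0.134$, with the lower value approached at
$r=0.3$ for $\xi=1.3$. Also $0<D<25$, because $n_p/\hat n<0.38$ and $E^2/f$ is at most
its value $64.1\keV^2$ at $E=11\keV$ and $r=0.2$. Therefore $k(D-D_*)>-1.81$. This part
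contributes at least $-1.81\,J_{\rm out}$, where $J_{\rm out}=\int_{0.2}^1j\,dr$.
\end{itemize}
At 4~keV, Simpson's rule applied to the last column of Table~\ref{tab:sun} gives 0.92
for $r<0.1$ and 0.59 for $0.2<r<0.3$. The profile steepens further out, and continuing
its last exponential slope adds at most 0.13. Thus $J_{\rm out}/J_{\rm in}<0.8$.
The ratio is smaller at higher energies, since the outer-to-inner ratios of both the
Bose factor and $f$ decrease with $E$. As $1.81\times0.8<1.5$, Eq.~\eqref{eq:dom}
follows. The same estimates give $\nu_i>0$.

\section{Limits from NuSTAR}
\label{sec:limits}

Both NuSTAR analyses treat the counts $n_i$ as independent Poisson variables with fixed
backgrounds $b_i$. They use a flat prior on a signal strength $s\geq0$, so the
posterior is
\begin{equation}
 \mathcal P(s)\propto\prod_i(b_i+s\nu_i)^{n_i}e^{-s\nu_i}.
\end{equation}
In Ref.~\cite{Ruz}, $s=\gagg^4$. In Ref.~\cite{Zanzarella}, $s=G_{\rm Fe}^2$ and
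$\nu_i$ is replaced by the line template. Let $s_\varepsilon$ be the value above which
the posterior has probability $\varepsilon$. The published limits are the values of
$s_{0.05}$. As in those papers, we quote posterior levels as confidence levels.
Three elementary properties let us use these limits without knowing the $n_i$.

\paragraph{(i) A larger signal is excluded at least as strongly.}
Adding a count to bin $i$ multiplies $\mathcal P$ by the nondecreasing function
$b_i+s\nu_i$, so it cannot lower $s_\varepsilon$. Suppose the true signal is
$N_i\geq s\nu_i$ in all bins. The counts are then distributed as those for the signal
$s\nu_i$ plus independent nonnegative Poisson variables. The probability of the false
exclusion $s_\varepsilon<s$ is therefore no larger than in the original analysis.

\paragraph{(ii) The 97.5\% limit obeys $s_{0.025}\leq1.232\,s_{0.05}$.}
The density $\mathcal P$ is log-concave, and hence so is
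$Q(s)=\int_s^\infty\mathcal P$~\cite{Prekopa}. Since $Q(0)=1$, it follows that
$Q(\lambda s)\leq Q(s)^\lambda$ for $\lambda\geq1$. Now take
$\lambda=\ln40/\ln20<1.232$.

\paragraph{(iii) The limit bounds a weighted sum of counts.}
Put $w_i=\nu_i/(b_i+s\nu_i)$, and define
\begin{equation}
 U(s)=(\ln\mathcal P)'=\sum_iw_i(n_i-b_i-s\nu_i),\qquad
 I(s)=-(\ln\mathcal P)''=\sum_iw_i^2n_i .
\end{equation}
The function $I$ decreases with $s$. Thus $\ln\mathcal P$ lies above its second-order
Taylor polynomial to the right of $s$, and below it to the left. The tail probability
$Q(s)$ is therefore at least that of a Gaussian with mean $s+U/I$ and variance $1/I$.
Consequently,
\begin{equation}
 s\geq s_{0.05}\quad\Longrightarrow\quad U(s)\leq-1.645\sqrt{I(s)} .
 \label{eq:score}
\end{equation}

\paragraph{The proton coupling.}
The nuclear lines only add counts. By Eq.~\eqref{eq:dom}, the total signal is then at
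least $(\gagg^4+R_*G_p^2)\,\nu_i$ in every bin. Property~(i) gives, at 95\% C.L.,
\begin{equation}
 \gagg^4+R_*\,G_p^2<g_{95}^4(m_a).
 \label{eq:master}
\end{equation}
This holds for any $g_{an}$, and at every mass on the exclusion curve $g_{95}(m_a)$ of
Ref.~\cite{Ruz}. For $m_a\lesssim4\times10^{-7}\eV$, Eq.~\eqref{eq:Ruz} gives
\begin{equation}
 \boxed{\;|g_{ap}\times\gagg|<\frac{g_{95}^2}{\sqrt{R_*}}
 =4.7\times10^{-18}\GeV^{-1}.\;}
 \label{eq:Gp}
\end{equation}
The curve $g_{95}(m_a)$ stays below the CAST limit up to
$m_a\simeq3.4\times10^{-4}\eV$~\cite{Ruz}. Up to that mass we therefore still have
$G_p\lesssim3\times10^{-16}\GeV^{-1}$.

\paragraph{The krypton coupling.}
To combine Eqs.~\eqref{eq:Zan} and~\eqref{eq:Gp}, we raise each to 97.5\% C.L. Both
then hold together at 95\% C.L., whatever their correlation. By property~(ii), this
costs at most a factor $\sqrt{1.232}=1.11$ in the couplings:
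\begin{equation}
 G_{\rm Fe}<2.56\times10^{-19}\GeV^{-1},\qquad G_p<5.2\times10^{-18}\GeV^{-1}.
 \label{eq:joint}
\end{equation}
By property~(i), the iron limit remains valid when the continuum is present.
Eq.~\eqref{eq:geff} implies $G_{\rm Kr}\leq(G_{\rm Fe}+0.15\,G_p)/1.15$. Hence, for any
$g_{ap}$ and for $m_a\lesssim4\times10^{-7}\eV$,
\begin{equation}
 \boxed{\;|g^{\rm eff}_{aN,\,\rm Kr}\times\gagg|=|g_{an}\times\gagg|
 <9.0\times10^{-19}\GeV^{-1}\quad(95\%\ \text{C.L.}).\;}
 \label{eq:Gn}
\end{equation}

\paragraph{The 9.4 keV line itself.}
Eq.~\eqref{eq:Gn} constrains the krypton coupling through other emission channels.
The krypton line lies inside the 4--11~keV band, so we can also bound it directly.
This gives a limit on the same observable as in Ref.~\cite{KN}.

Write the Primakoff count spectrum as $\nu(E)=A(E)S(E)$, where~\cite{CAST24}
\begin{equation}
 S(E)=\int j\,dr=6.02\times10^{30}\,E^{2.481}e^{-E/1.205}\;
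 \mathrm{GeV^2\,cm^{-2}s^{-1}keV^{-1}}
 \label{eq:S}
\end{equation}
for $E$ in keV. The factor $A$ collects the exposure, the effective area, $p$ and the
net aperture fraction. We neglect the 0.4~keV energy resolution, which is small on the
scale over which $S$ varies. At $E_K=9.4\keV$, the Boltzmann factors cancel in the ratio
of the krypton and Primakoff emissivities. This ratio is proportional to
$n_{\rm Kr}/(\hat nf)$ and decreases outwards. The line is thus the more centrally
concentrated source, and it yields at least $A(E_K)\,\Phi_0^{\rm Kr}G_{\rm Kr}^2$
net counts.

This limit needs one further assumption, on the quantity $W(E)=A^2/(b+s\nu)$:
\begin{equation}
 W(E)\leq W(E_K)\ \ \text{for }E<E_K,\qquad
 W(E)\leq2W(E_K)\ \ \text{for }E>E_K .
 \label{eq:W}
\end{equation}
It reflects known properties of the measurement. The effective area rises to a broad
maximum near 10~keV~\cite{Harrison}, the background continuum falls across the
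band~\cite{Wik}, and the aperture fraction grows with energy. We have not checked
Eq.~\eqref{eq:W} against the response files. It is not used in Eq.~\eqref{eq:Gp} or
Eq.~\eqref{eq:Gn}.

Define
\begin{equation}
 \Sigma=\frac{\int_4^\infty S^2\,dE+\int_{E_K}^\infty S^2\,dE}{S(E_K)}
 =6.02\times10^{30}\,\frac{1.884+0.010}{0.1063}=1.07\times10^{32}
\end{equation}
in units of $\mathrm{GeV^2\,cm^{-2}s^{-1}}$. To test a value of $G_{\rm Kr}$, set
$s=\Phi_0^{\rm Kr}G_{\rm Kr}^2/\Sigma$. If this value is the true one, then by
Eq.~\eqref{eq:W}
\begin{equation}
 \langle U(s)\rangle\geq W(E_K)S(E_K)\,\Phi_0^{\rm Kr}G_{\rm Kr}^2
 -s\int_4^{11}WS^2\,dE\geq0 .
\end{equation}
The variance of $U$ equals $\langle I\rangle$. In the normal approximation for this sum
over the whole band, the event $U\leq-1.645\sqrt I$ has probability at most 5\%.
By Eq.~\eqref{eq:score}, this event has occurred if $s\geq g_{95}^4$. At 95\% C.L., the
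line alone therefore gives
\begin{equation}
 G_{\rm Kr}<g_{95}^2\sqrt{\Sigma/\Phi_0^{\rm Kr}}=2.5\times10^{-17}\GeV^{-1},
 \qquad m_a\lesssim4\times10^{-7}\eV .
 \label{eq:Krline}
\end{equation}

\section{Results and Discussion}
\label{sec:results}

We have calculated the solar axion emission from Compton scattering on protons and
shown that the NuSTAR Primakoff search already constrains it.
Table~\ref{tab:res} compares the resulting limits with the best earlier solar limits.
The bound on the krypton coupling improves on Ref.~\cite{KN} by a factor of about 900,
or by a factor of 34 if only the 9.4~keV line is used. For the benchmark
$g^{\rm eff}_{aN,\,\rm Kr}=1.69\times10^{-6}$ of that paper, Eq.~\eqref{eq:Gn} gives
$\gagg<5.3\times10^{-13}\GeV^{-1}$ in place of $6.0\times10^{-10}\GeV^{-1}$.
The strip allowed by the two earlier line searches is shortened by a factor of more
than a thousand.

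\begin{table}[t]
\centering
\begin{tabular}{|l|c|c|}
\hline
{\bf Product [GeV$^{-1}$]} & {\bf Earlier solar limit} & {\bf This work}\\ \hline
$G_{\rm Kr}$, 9.4 keV line only & $8.5\times10^{-16}$~\cite{KN} & $2.5\times10^{-17}$\\
$G_{\rm Kr}=|g_{an}\times\gagg|$, any $g_{ap}$ & $8.5\times10^{-16}$~\cite{KN}
 & $9.0\times10^{-19}$\\
$G_p=|g_{ap}\times\gagg|$, any $g_{an}$ & $6.5\times10^{-15}$~\cite{KN,Zanzarella}
 & $4.7\times10^{-18}$\\
$G_{\rm Fe}$ & $2.3\times10^{-19}$~\cite{Zanzarella} & not improved\\ \hline
\end{tabular}
\caption{\footnotesize Upper limits at 95\% C.L.\ for
$m_a\lesssim4\times10^{-7}\eV$. The earlier entry for $G_p$ is our combination of the
two published line limits, $(G_{\rm Fe}+1.15\,G_{\rm Kr})/0.15$, with no correction to
the confidence level.}
\label{tab:res}
\end{table}

The gain concerns limits that make no assumption about $g_{an}/g_{ap}$. If this ratio
is fixed in advance, Eq.~\eqref{eq:Gp} is stronger than Eq.~\eqref{eq:Zan} for
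$-0.17\lesssim g_{an}/g_{ap}\lesssim-0.09$. Outside this interval the iron line remains
the best solar probe.

The new channel also applies to laboratory helioscopes. Eqs.~\eqref{eq:pflux}
and~\eqref{eq:S}, with $n_p/n_e\geq0.52$, give a disk-integrated flux ratio of at least
$7\times10^{-11}\GeV^{-2}\,g_{ap}^2/\gagg^2$ above 2~keV. The CAST limit
$\gagg<5.8\times10^{-11}\GeV^{-1}$~\cite{CAST24} then suggests
$G_p\lesssim4\times10^{-16}\GeV^{-1}$ for $m_a\lesssim0.02\eV$. For $g_{an}=0$, this is
about twice as strong as the CAST iron-line limit~\cite{CAST09} evaluated with
Eqs.~\eqref{eq:geff} and~\eqref{eq:lineflux}. It is only an estimate, since CAST also
weights events by position.

Sources other than the Sun give stronger constraints. SN~1987A limits the nucleon
couplings to about $10^{-9}$~\cite{Carenza} and also constrains their product with
$\gagg$~\cite{Manzari}. The iron line from M87 reaches $1.4\times10^{-22}\GeV^{-1}$ for
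$m_a\lesssim10^{-10}\eV$~\cite{Ning}. Those results depend on models of supernova
matter, stellar populations and distant magnetic fields. Our limits, like those of
Refs.~\cite{KN,Zanzarella}, use no astrophysical input beyond the Sun.

\appendix
\section{Systematic uncertainties}

\paragraph{Magnetic field and background.}
Our limits inherit the atmosphere and the background treatment of
Refs.~\cite{Ruz,Zanzarella}. All limits on products of couplings scale as $1/B_T$.
Ref.~\cite{KN} finds that the 5th-percentile coronal profile weakens them by a factor
of about two. This is the dominant uncertainty. It affects both columns of
Table~\ref{tab:res} alike.

\paragraph{Solar model.}
The exponential dependence on temperature cancels in Eq.~\eqref{eq:ratio}. The rounding
in Table~\ref{tab:sun}, the choice of solar model, and refinements of the Primakoff rate
such as electron degeneracy~\cite{Hoof} change $D$ by a few percent. The shells with
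$r\leq0.15$ supply most of the net counts, and there $D$ exceeds $D_*$ by at least 18\%.
We have omitted bremsstrahlung from protons, which can only add to the flux.

\paragraph{Form of the proton coupling.}
A contact operator $a\,\bs\sigma\cdot\bs{\mathcal E}$ appears if the axion couples to
the electric dipole moment of the proton. It also appears if the derivative coupling in
Eq.~\eqref{eq:L} is replaced by a pseudoscalar one. It adds a multiple of $\bs\epsilon$
to $\bs V$ in Eq.~\eqref{eq:amp}. Its interference with the magnetic term is odd in
$\cos\theta$ and integrates to zero. For any coefficient, the cross section is therefore
at least $\mu_p^2/(1+\mu_p^2)=0.886$ times Eq.~\eqref{eq:sigma}, and Eq.~\eqref{eq:Gp}
weakens by less than 7\%.

\paragraph{Nuclear structure.}
Eq.~\eqref{eq:Gp} uses no nuclear matrix elements. For Eq.~\eqref{eq:Gn}, the older iron
matrix elements used in Ref.~\cite{KN} correspond to the combination
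$0.095\,g_{ap}+1.095\,g_{an}$ and to a flux coefficient lower by
$1.82/2.32$~\cite{DiLuzio}. They give $7.2\times10^{-19}\GeV^{-1}$, so we have quoted
the weaker of the two results. A proton admixture $c\,g_{ap}$ in the krypton coupling
would add at most $5.2\times10^{-18}|c|\GeV^{-1}$ to the limit on $G_{\rm Kr}$.

\paragraph{Krypton flux.}
We kept $\Phi_0^{\rm Kr}$ from Ref.~\cite{KN} to allow a direct comparison. That value
multiplies the photospheric Kr/H ratio by the local hydrogen density. Nuclear burning
depletes hydrogen in the core but not krypton, so the value is low by a factor of about
$X_{\rm surface}/X_{\rm core}\simeq1.5$. Correcting it would strengthen both
Eq.~\eqref{eq:Krline} and the XSM limit by a factor of about 1.2. It would leave
Eqs.~\eqref{eq:Gp} and~\eqref{eq:Gn} unchanged.

\end{document}
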